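\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,bm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A Short Proof of the Individual Asymptotic Equivalence of Circulant and Toeplitz Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Wakin showed that the ordered eigenvalues of a Hermitian Toeplitz matrix generated by an absolutely summable sequence are uniformly approximated, as the dimension grows, by those of three standard circulant matrices. Existing proofs first establish a limiting eigenvalue distribution and then upgrade it to uniform convergence. We give a direct proof that uses only the Courant--Fischer formula, the intermediate value theorem, and the exactness of Riemann sums for trigonometric polynomials. It yields an explicit error bound in every dimension, which contains the $O(1/N)$ rate for band matrices as a special case. The same method proves the other two main theorems of Zhu and Wakin, on discontinuous symbols, without their assumption of Riemann integrability.
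\end{abstract}

\section{Introduction}

\subsection{Szeg\H{o}'s Theorem}

Hermitian Toeplitz matrices appear throughout signal processing as covariance matrices of stationary processes. Let $\widetilde h\in L^\infty([0,1])$ be a real function, called the \emph{symbol}, and put
\[
h[k]=\int_0^1\widetilde h(f)e^{-j2\pi kf}\,df,\qquad k\in\mathbb Z.
\]
The associated $N\times N$ Toeplitz matrix has entries $\bm H_N[m,n]=h[m-n]$, where $m,n\in[N]:=\{0,\ldots,N-1\}$. Every absolutely summable sequence with $h[-k]=\overline{h[k]}$ arises in this way, from the continuous symbol $\widetilde h(f)=\sum_k h[k]e^{j2\pi kf}$.

We list the eigenvalues of every Hermitian matrix $\bm A$, with multiplicity, as $\lambda_0(\bm A)\geq\cdots\geq\lambda_{N-1}(\bm A)$.\footnote{For a circulant matrix, our $\lambda_l$ is written $\lambda_{\rho(l)}$ in~\cite{ZW}.} According to Szeg\H{o}'s theorem~\cite{GS}, for each continuous $\vartheta$ the average of the numbers $\vartheta(\lambda_l(\bm H_N))$ tends to $\int_0^1\vartheta(\widetilde h(f))\,df$. We will not use this theorem.

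\subsection{Motivation}

Averages do not locate any particular eigenvalue. To justify replacing $\bm H_N$ by a circulant matrix $\bm C_N$, whose spectrum costs one fast Fourier transform, one needs to bound $\Delta(\bm H_N,\bm C_N)$, where
\[
\Delta(\bm A,\bm B):=\max_{l\in[N]}|\lambda_l(\bm A)-\lambda_l(\bm B)|.
\]
Zhu and Wakin~\cite{ZW} proved that this error tends to zero when $h$ is absolutely summable. Their proof passes from the matrices to eigenvalue distributions, a step that loses track of $o(N)$ eigenvalues, and most of the remaining work goes into recovering them.

\subsection{Contributions}

We avoid distributions altogether. The proof rests on two observations:
\begin{enumerate}
\item The Toeplitz quadratic form is an integral and the circulant form is its Riemann sum. The two nearly agree once $r$ coordinates are set to zero, where $r$ does not depend on $N$.
\item A continuous symbol cannot move between two separated levels without passing $r$ points of a fine grid.
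\end{enumerate}
In the Courant--Fischer formula, the $r$ dimensions gained from the second observation replace the $r$ dimensions lost in the first.

\subsection{Circulant Approximations to $\bm H_N$}

For a continuous function $g:[0,1]\to\mathbb R$, define the circulant matrix
\begin{equation}
\bm C_N(g)[m,n]=\frac1N\sum_{i\in[N]}g(\tfrac iN)e^{-j2\pi(m-n)i/N}.
\label{eq:circ}
\end{equation}
Denote the partial Fourier sums of $\widetilde h$ and their Ces\`aro means by
\begin{align*}
S_n(f)&=\sum_{|k|\leq n}h[k]e^{j2\pi kf},\\
\sigma_N(f)&=\frac1N\sum_{n\in[N]}S_n(f)
=\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)h[k]e^{j2\pi kf}.
\end{align*}
The three approximations studied in~\cite{ZW} depend only on the entries of $\bm H_N$. They are
\begin{enumerate}
\item $\widetilde{\bm C}_N=\bm C_N(S_{N-1})$, see Gray~\cite{Gray};
\item $\widehat{\bm C}_N=\bm C_N(S_{\lfloor(N-1)/2\rfloor})$, see Strang~\cite{Strang};
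\item $\overline{\bm C}_N=\bm C_N(\sigma_N)$, see Pearl~\cite{Pearl} and T.~Chan~\cite{TChan}.
\end{enumerate}

\subsection{Main Results}

The four theorems below contain the identically numbered theorems of~\cite{ZW}. For a continuous symbol, let
\[
\omega(s)=\max\{|\widetilde h(x)-\widetilde h(y)|:\ x,y\in[0,1],\ |x-y|\leq s\}.
\]

\begin{thm}\label{thm:main}
If $\sum_k|h[k]|<\infty$, then
\[
\lim_{N\to\infty}\Delta(\bm H_N,\bm C_N)=0
\]
for each choice $\bm C_N\in\{\widetilde{\bm C}_N,\widehat{\bm C}_N,\overline{\bm C}_N\}$. More precisely, if $\widetilde h$ and $g$ are any real continuous functions and $p$ is any real trigonometric polynomial of degree at most $r$, where $r\in[N]$, then
\begin{equation}
\Delta(\bm H_N,\bm C_N(g))\leq\omega(\tfrac rN)+2\|\widetilde h-p\|_\infty+\|\widetilde h-g\|_\infty.
\label{eq:bound}
\end{equation}
\end{thm}

For band matrices, \eqref{eq:bound} gives a rate at once.

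\begin{thm}\label{thm:band}
Let $h$ be supported in $\{-r,\ldots,r\}$ and let $L=\sum_k|k|\,|h[k]|$. For $N>2r$ and $\bm C_N\in\{\widetilde{\bm C}_N,\widehat{\bm C}_N,\overline{\bm C}_N\}$,
\[
\Delta(\bm H_N,\bm C_N)\leq\frac{(2\pi r+1)L}{N}.
\]
\end{thm}

The matrix $\overline{\bm C}_N$ also handles discontinuous symbols. Write $\mu$ for Lebesgue measure. The \emph{essential range} of $\widetilde h$ is the set of $y$ such that $\mu\{|\widetilde h-y|<\eta\}>0$ for all $\eta>0$.

\begin{thm}\label{thm:conn}
If the essential range of $\widetilde h\in L^\infty([0,1])$ is the whole interval $[\essinf\widetilde h,\esssup\widetilde h]$, then $\Delta(\bm H_N,\overline{\bm C}_N)\to0$.
\end{thm}

\begin{thm}\label{thm:ext}
For every real $\widetilde h\in L^\infty([0,1])$, the largest eigenvalues of $\bm H_N$ and $\overline{\bm C}_N$ both tend to $\esssup\widetilde h$, and the smallest both tend to $\essinf\widetilde h$.
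\end{thm}

We now compare our proof with earlier ones. The proof of Theorem~\ref{thm:main} in~\cite{ZW} combines Szeg\H{o}'s theorem, Gray's theory of asymptotically equivalent matrices~\cite{Gray}, a separate treatment of the extreme eigenvalues, Trench's theorem on equal distribution~\cite{Trench}, the portmanteau lemma, and an argument by contradiction with distribution functions.

The shortest earlier route that we know uses the comparison of Toeplitz eigenvalues with sorted samples of the symbol. This is due to Bogoya, B\"ottcher, Grudsky, and Maximenko~\cite{BBGM}, and was simplified in~\cite{BBM} and refined in~\cite{BEG}. It starts from Szeg\H{o}'s theorem, converts weak convergence to convergence of quantile functions, proves that the limiting quantile function is continuous, treats the endpoints, and applies a Dini-type theorem. The sorted samples must then be compared with the same quantile function. Our proof needs none of these steps. Indeed, the comparison of a band Toeplitz matrix with a circulant is only the opening move in an elementary proof of Szeg\H{o}'s theorem~\cite{Gray}, and we reach Theorem~\ref{thm:main} directly from it.

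Our ingredients are classical. Splitting a Toeplitz--circulant difference into parts of small rank and small norm is standard in preconditioning; see R.~Chan and Strang~\cite{ChanStrang} and Tyrtyshnikov~\cite{Tyr}. The dimension count in Lemma~\ref{lem:compare} is the one behind Weyl's inequalities and Cauchy interlacing. The closest antecedent is the separate proof for band matrices in~\cite[Appendix~C]{ZW}, which combines interlacing with rearrangement lemmas for neighboring samples; interlacing was used earlier for band matrices by Zizler et al.~\cite{Zizler}, and the $O(1/N)$ rate for samples appears in~\cite{BBGM}. What we add is a form of the dimension count that treats interior and extreme eigenvalues together and suffices for the general theorems.

\smallskip
\noindent{\bf Remark.} Theorems~\ref{thm:conn} and~\ref{thm:ext} are stated in~\cite{ZW} for Riemann integrable symbols. That hypothesis could also be removed by the distributional methods of~\cite{BBM}, so our claim here concerns the proofs.
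\smallskip

Section~\ref{sec:prelim} sets up the dimension count and the quadratic forms, and Section~\ref{sec:proofs} contains the four proofs. Examples and closing comments follow in Sections~\ref{sec:examples} and~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison of Hermitian Matrices}

For an $N\times N$ Hermitian matrix $\bm A$, the Courant--Fischer formula~\cite{HJ} reads
\begin{equation}
\lambda_l(\bm A)=\max_{\dim\mathcal S=l+1}\ \min_{\bm v\in\mathcal S,\ \|\bm v\|_2=1}\bm v^H\bm A\bm v,
\label{eq:CF}
\end{equation}
where $\mathcal S$ ranges over subspaces of $\mathbb C^N$. It immediately gives $\Delta(\bm A,\bm B)\leq\|\bm A-\bm B\|_2$.

\begin{lem}\label{lem:compare}
Let $\bm A,\bm B$ be $N\times N$ Hermitian matrices with all eigenvalues in $[a,b]$. Suppose that $\epsilon\geq0$, $\delta>0$, and an integer $r\geq0$ satisfy:
\begin{enumerate}
\item[(i)] $|\bm v^H(\bm A-\bm B)\bm v|\leq\epsilon$ for all unit vectors $\bm v$ in some subspace $\mathcal W$ of dimension $N-r$;
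\item[(ii)] every open interval of length $\delta$ inside $[a,b]$ contains at least $r$ eigenvalues of $\bm B$, counted with multiplicity.
\end{enumerate}
Then $\Delta(\bm A,\bm B)\leq\delta+\epsilon$.
\end{lem}

\begin{proof}
Fix $l$ and put $t=\lambda_l(\bm B)$. We claim that $\lambda_l(\bm A)\geq t-\delta-\epsilon$. This is clear if $t-\delta<a$. Otherwise (ii) applies to $(t-\delta,t)$, so at least $l+1+r$ eigenvalues of $\bm B$ exceed $t-\delta$. The span of their eigenvectors meets $\mathcal W$ in a subspace of dimension at least $l+1$. Its unit vectors satisfy
\[
\bm v^H\bm A\bm v\geq\bm v^H\bm B\bm v-\epsilon\geq t-\delta-\epsilon,
\]
and the claim follows from~\eqref{eq:CF}. The hypotheses also hold for $-\bm A$, $-\bm B$, and $[-b,-a]$. The claim for this pair, at index $N-1-l$, says that $\lambda_l(\bm A)\leq t+\delta+\epsilon$.
\end{proof}

\subsection{Quadratic Forms of Circulant and Toeplitz Matrices}

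From now on, $a=\essinf\widetilde h$ and $b=\esssup\widetilde h$. Every trigonometric polynomial $q$ of degree less than $N$ satisfies
\begin{equation}
\int_0^1q(f)\,df=\frac1N\sum_{i\in[N]}q(\tfrac iN),
\label{eq:exact}
\end{equation}
because both sides vanish on $e^{j2\pi kf}$ when $0<|k|<N$. In particular, the vectors $\bm u_i$, $i\in[N]$, with entries $\bm u_i[m]=e^{-j2\pi mi/N}/\sqrt N$ form an orthonormal basis. By~\eqref{eq:circ}, $\bm C_N(g)=\sum_i g(i/N)\bm u_i\bm u_i^H$, so the eigenvalues of $\bm C_N(g)$ are the samples $g(i/N)$.

For a unit vector $\bm v$, put $V(f)=\sum_{n\in[N]}\bm v[n]e^{j2\pi nf}$. Expanding $|V|^2$ gives
\begin{equation}
\begin{split}
\bm v^H\bm H_N\bm v&=\int_0^1\widetilde h(f)|V(f)|^2\,df,\\
\bm v^H\bm C_N(g)\bm v&=\frac1N\sum_{i\in[N]}g(\tfrac iN)|V(\tfrac iN)|^2.
\end{split}
\label{eq:forms}
\end{equation}
Both are weighted averages, since $\int_0^1|V|^2=\frac1N\sum_i|V(i/N)|^2=1$. Hence the eigenvalues of $\bm H_N$ lie in $[a,b]$.

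\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\widetilde h$ be continuous. The matrices $\bm A=\bm H_N$ and $\bm B=\bm C_N(\widetilde h)$ have their eigenvalues in $[a,b]$. We check the conditions of Lemma~\ref{lem:compare} with $\epsilon=2\|\widetilde h-p\|_\infty$ and any $\delta>\omega(r/N)$.

\emph{Condition (i).} Let $\mathcal W$ consist of the vectors whose last $r$ entries vanish. For a unit vector $\bm v\in\mathcal W$, the trigonometric polynomial $p|V|^2$ has degree at most $r+(N-r-1)<N$. Put $d=\widetilde h-p$. By \eqref{eq:exact} and \eqref{eq:forms},
\[
\bm v^H(\bm A-\bm B)\bm v=\int_0^1 d\,|V|^2-\frac1N\sum_{i\in[N]}d(\tfrac iN)|V(\tfrac iN)|^2.
\]
Each of the two terms has modulus at most $\|d\|_\infty=\epsilon/2$.

\emph{Condition (ii).} Let $(t,t+\delta)\subset[a,b]$. The level sets $\{\widetilde h=t\}$ and $\{\widetilde h=t+\delta\}$ in $[0,1]$ are nonempty and compact. Choose $x$ in the first and $y$ in the second with $|x-y|$ minimal. By minimality and the intermediate value theorem, $t<\widetilde h<t+\delta$ strictly between $x$ and $y$. Since $\delta>\omega(r/N)$, we have $|x-y|>r/N$. So at least $r$ grid points $i/N$ lie strictly between $x$ and $y$, and they give $r$ eigenvalues of $\bm B$ in $(t,t+\delta)$.

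Applying the lemma and letting $\delta\downarrow\omega(r/N)$ gives
\[
\Delta(\bm H_N,\bm B)\leq\omega(\tfrac rN)+2\|\widetilde h-p\|_\infty.
\]
As $\Delta(\bm B,\bm C_N(g))\leq\|\bm C_N(\widetilde h-g)\|_2\leq\|\widetilde h-g\|_\infty$, this proves~\eqref{eq:bound}.

If $h$ is absolutely summable, then the sums $S_n$, and hence their means $\sigma_N$, converge uniformly to the continuous function $\widetilde h$. For each of the three circulants, \eqref{eq:bound} with $p=S_r$ and $r$ fixed therefore gives
\[
\limsup_{N\to\infty}\Delta(\bm H_N,\bm C_N)\leq2\|\widetilde h-S_r\|_\infty.
\]
The right side tends to zero as $r\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:band}}

Take $p=\widetilde h$ in~\eqref{eq:bound}. Since $|\widetilde h'|\leq2\pi L$, we have $\omega(r/N)\leq2\pi rL/N$. For $N>2r$ we also have $S_{N-1}=S_{\lfloor(N-1)/2\rfloor}=\widetilde h$ and $\|\widetilde h-\sigma_N\|_\infty\leq L/N$. \qed

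\subsection{Proof of Theorem~\ref{thm:conn}}

For discontinuous symbols, the next lemma supplies the hypotheses of Lemma~\ref{lem:compare}. Part (a) and its proof appear in~\cite{ZW}, and part (b) goes back to Pearl~\cite{Pearl}. We prove all three parts.

\begin{lem}\label{lem:cesaro}
Let $\widetilde h\in L^\infty([0,1])$ be real.
\begin{enumerate}
\item[(a)] All eigenvalues of $\overline{\bm C}_N$ lie in $[\lambda_{N-1}(\bm H_N),\lambda_0(\bm H_N)]$, and hence in $[a,b]$.
\item[(b)] $\|\bm H_N-\overline{\bm C}_N\|_F^2=o(N)$.
\item[(c)] If an open interval $I$ meets the essential range of $\widetilde h$, there is $c>0$ such that $I$ contains at least $cN$ eigenvalues of $\overline{\bm C}_N$ for all large $N$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|k|<N$, the entry $h[k]$ fills a diagonal of $\bm H_N$ of length $N-|k|$. Hence $\bm u_i^H\bm H_N\bm u_i=\sigma_N(i/N)$. Thus $\overline{\bm C}_N$ is the diagonal part of $\bm H_N$ in the basis $\{\bm u_i\}$, which proves (a).

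Let $T_N\widetilde h$ be the step function equal to $\sigma_N(i/N)$ on $[\frac iN,\frac{i+1}N)$. Then $\|\overline{\bm C}_N\|_F^2=N\|T_N\widetilde h\|_2^2$, while $\|\bm H_N\|_F^2\leq N\|\widetilde h\|_2^2$ by Parseval's identity. The diagonal and off-diagonal parts of a matrix are orthogonal, so
\begin{equation}
0\leq\frac1N\|\bm H_N-\overline{\bm C}_N\|_F^2\leq\|\widetilde h\|_2^2-\|T_N\widetilde h\|_2^2.
\label{eq:pyth}
\end{equation}
This holds for every real bounded symbol, so the linear map $T_N$ does not increase $L^2$ norms. For a fixed trigonometric polynomial $p$, we have $T_Np\to p$ uniformly, because the Ces\`aro means of $p$ converge uniformly and $p$ is uniformly continuous. Writing $\widetilde h=S_r+(\widetilde h-S_r)$, we obtain
\[
\limsup_{N\to\infty}\|T_N\widetilde h-\widetilde h\|_2\leq2\|\widetilde h-S_r\|_2.
\]
Letting $r\to\infty$ shows that $T_N\widetilde h\to\widetilde h$ in $L^2$. Now (b) follows from~\eqref{eq:pyth}.

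For (c), choose $y$ in the essential range and $\eta>0$ with $(y-2\eta,y+2\eta)\subset I$. By Chebyshev's inequality, the proportion of eigenvalues of $\overline{\bm C}_N$ in $I$ is
\[
\mu\{T_N\widetilde h\in I\}\geq\mu\{|\widetilde h-y|<\eta\}-\eta^{-2}\|T_N\widetilde h-\widetilde h\|_2^2.
\]
The right side has a positive limit.
\end{proof}

We turn to the theorem. If $a=b$, it follows from (a). Otherwise fix $\epsilon>0$ and divide $[a,b]$ into finitely many equal pieces of length at most $\epsilon/2$. Every open interval of length $\epsilon$ inside $[a,b]$ contains the interior of a piece. Applying (c) to these interiors, we find $c>0$ such that, for all large $N$, every such interval contains at least $cN$ eigenvalues of $\overline{\bm C}_N$.

Let $r$ be the number of eigenvalues of $\bm H_N-\overline{\bm C}_N$ of modulus greater than $\epsilon$, and let $\mathcal W$ be spanned by the eigenvectors for the other $N-r$. By (b),
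\[
r\leq\epsilon^{-2}\|\bm H_N-\overline{\bm C}_N\|_F^2\leq cN
\]
for all large $N$. Lemma~\ref{lem:compare} then applies with $\delta=\epsilon$ and gives $\Delta(\bm H_N,\overline{\bm C}_N)\leq2\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}

The point $b$ belongs to the essential range. For $\epsilon>0$, Lemma~\ref{lem:cesaro}(c) with $I=(b-\epsilon,b+\epsilon)$ and Lemma~\ref{lem:cesaro}(a) give
\[
b-\epsilon<\lambda_0(\overline{\bm C}_N)\leq\lambda_0(\bm H_N)\leq b
\]
for all large $N$. For the smallest eigenvalues, replace $\widetilde h$ by $-\widetilde h$. \qed

\section{Examples}\label{sec:examples}

\subsection{$\widetilde h(f)=2\cos(2\pi f)$}

The order $1/N$ in Theorem~\ref{thm:band} cannot be improved. Here $\bm H_N$ is tridiagonal, with the familiar eigenvalues $2\cos\frac{\pi(l+1)}{N+1}$. The eigenvalues of each of the three circulants are positive multiples of the numbers $\cos(2\pi i/N)$. If $4$ divides $N$, then $\lambda_{N/2-1}(\bm C_N)=0$, and so
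\[
\Delta(\bm H_N,\bm C_N)\geq\lambda_{N/2-1}(\bm H_N)=2\sin\frac{\pi}{2(N+1)}\sim\frac\pi N.
\]

\subsection{$\widetilde h(f)=\max\{1-4f,\ 0,\ 4f-3\}$}

This triangular symbol is examined numerically in~\cite{ZW}. It has $\omega(s)\leq4s$ and $h[k]=4\sin^2(\pi k/4)/(\pi k)^2$ for $k\neq0$. Thus $\|\widetilde h-S_n\|_\infty=O(1/n)$ and $\|\widetilde h-\sigma_N\|_\infty=O(N^{-1}\log N)$. Taking $p=S_r$ with $r=\lfloor\sqrt N\rfloor$ in~\eqref{eq:bound} gives $\Delta(\bm H_N,\bm C_N)=O(N^{-1/2})$ for all three circulants. We do not claim that this rate is sharp.

\section{Conclusions}\label{sec:concl}

The individual convergence of Toeplitz and circulant eigenvalues does not require any theory of their collective behavior. It follows from one dimension count: the two quadratic forms nearly agree on a subspace of small codimension, and every short interval in the range of the symbol holds enough circulant eigenvalues to make up that codimension. For continuous symbols the count gives the explicit bound~\eqref{eq:bound}. A natural next question is how far this bound is from the best possible one for Lipschitz symbols.

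\end{document}
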